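\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mc}{\mathcal}
\newcommand{\rg}{\operatorname{rg}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title[Hyperboloidal Strichartz estimates]{A short proof of the
  hyperboloidal Strichartz estimates in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Donninger and Glogi\'c on the
spectral decomposition and the Strichartz estimates for
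one-dimensional waves with a potential on hyperboloidal slices. We
reduce the problem to a scalar transport equation whose flow on $L^2$
decays exponentially, up to finitely many modes. A single application
of Duhamel's formula then gives the estimates in the energy norm. No
Green function and no oscillatory integrals are needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A free wave on the line consists of two travelling profiles,
so its Lebesgue norms on slices of constant time do not decay in
general. The situation is different on hyperboloidal slices, which
extend to null infinity and let energy escape through their ends.
Donninger and Glogi\'c \cite{DonGlo20} showed that on such slices, odd
solutions of the wave equation with a smooth even potential split into
finitely many growing modes and a radiation part. Under a spectral
assumption, the radiation part satisfies Strichartz estimates. They
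applied this result to the Yang-Mills model of Bizo\'n and Mach
\cite{BizMac17}.

To our knowledge, the proof in \cite{DonGlo20} is the only one in the
literature. It represents the evolution by Laplace inversion,
constructs the Green function of the spectral ODE by Volterra
iterations with symbol-type bounds, and estimates the resulting
oscillatory integrals separately for low and high frequencies. The
energy bound comes from the Gearhart-Pr\"uss theorem. Similar
constructions underlie the Strichartz estimates in similarity
coordinates \cite{Don17, DonRao20, Wal22}. In the related setting of
self-similar Schr\"odinger flows, Li \cite{Li23} avoids solving the
resolvent equation by reducing matters to a uniform invertibility
problem.

In this paper we prove the theorem without a resolvent construction
and without any high-frequency estimate. The argument rests on three
observations. First, an odd solution is determined by a single
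half-wave $h$, which solves a transport equation, and the energy is a
weighted $L^2$-norm of $h$. Second, in the \emph{unweighted} $L^2$-norm
the free transport decays like $e^{-s/2}$, and the potential term gains
a derivative. Fredholm theory for the time-one map therefore shows
that the perturbed flow on $L^2$ decays exponentially, up to finitely
many modes. Third, although the energy does not control the
$L^2$-norm, Duhamel's formula can be arranged so that the perturbed
flow acts only on the potential term of a \emph{free} solution. The
free Strichartz estimate controls this term in $L^2$, and Young's
inequality finishes the proof.

Each of these devices has predecessors. Half-waves are used in
hyperboloidal similarity coordinates in \cite{BieDonSch21, DonOst21},
and the initial value of our $h$ appears in the free solution formula
of \cite{DonGlo20}. Our proof of the free estimate is a condensed
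version of the one given there. Proposition \ref{prop:spec} follows
the classical theory of quasi-compact semigroups
\cite[Section V.3]{EngNag00}, which replaces the Gearhart-Pr\"uss
theorem also in \cite{DonSch17}. That stronger norms produce a spectral
gap is familiar from the theory of quasinormal modes \cite{War15}.
Passing from a small space to a larger one by Duhamel's formula is the
idea of the factorization method of Gualdani, Mischler, and Mouhot
\cite{GuaMisMou17}, and deducing perturbed Strichartz estimates from
free ones and a time-integrated bound on the potential term is
standard since \cite{RodSch04}. Our contribution is to combine these
ideas in the present problem, where the energy space has no spectral
gap. The only substantial results we quote are the bounded perturbation
theorem and the analytic Fredholm theorem, both stated where they are
used.

\subsection{Main results}
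Let $V\in C^\infty([-1,1])$ be even and complex-valued. In the
coordinates $s=t-\log\cosh x$, $y=\tanh x$ of \cite{BizMac17}, the
wave equation with potential $V(\tanh x)/\cosh^2 x$ becomes
\begin{equation}
  \label{eq:wave}
  \left[\partial_s^2+2y\partial_s\partial_y+\partial_s
    -(1-y^2)\partial_y^2+2y\partial_y+V(y)\right]u(s,y)=0
\end{equation}
for $(s,y)\in(0,\infty)\times(-1,1)$. We prescribe the data
\begin{equation}
  \label{eq:data}
  u(0,\cdot)=f,\qquad \partial_s u(0,\cdot)=g.
\end{equation}

\begin{definition}
  The \emph{energy norm} is given by
  \[ \|(f,g)\|_{\mc H}^2:=\int_{-1}^1\left[(1-y^2)|f'(y)|^2
      +|g(y)|^2\right]dy. \]
\end{definition}

\begin{definition}
  We denote by $\Sigma_V$ the set of all $\lambda\in\C$ with
  $\Re\lambda\geq 0$ for which
  \begin{equation}
    \label{eq:ODE}
    -(1-y^2)f''(y)+2(\lambda+1)yf'(y)+[\lambda(\lambda+1)+V(y)]f(y)=0
  \end{equation}
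  has a nonzero odd solution $f\in C^\infty([-1,1])$. We write
  $\Sigma_V^+:=\{\lambda\in\Sigma_V:\Re\lambda>0\}$.
\end{definition}

Note that Eq.~\eqref{eq:ODE} says precisely that $e^{\lambda s}f(y)$
solves Eq.~\eqref{eq:wave}.

\begin{theorem}
  \label{thm:main}
  Let $V\in C^\infty([-1,1])$ be even. Then the following holds, where
  $f$ and $g$ range over the odd functions in $C^\infty([-1,1])$.
  \begin{enumerate}
  \item The set $\Sigma_V$, and hence $\Sigma_V^+$, is finite.
  \item Eqs.~\eqref{eq:wave} and \eqref{eq:data} have exactly one
    solution $u_{f,g}\in C^\infty([0,\infty)\times(-1,1))$. It extends
    smoothly to $[0,\infty)\times[-1,1]$ and thus has finite energy
    for each $s\geq 0$.
  \item For each $\lambda\in\Sigma_V^+$ there are an
    $n(\lambda)\in\N_0$ and linear maps
    $(f,g)\mapsto\phi_{f,g}^{\lambda,k}$ of finite rank,
    $0\leq k\leq n(\lambda)$, with values in the odd functions in
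    $C^\infty([-1,1])$, such that the remainder in
    \[ u_{f,g}(s,y)=\sum_{\lambda\in\Sigma_V^+}e^{\lambda s}
      \sum_{k=0}^{n(\lambda)}s^k\phi_{f,g}^{\lambda,k}(y)
      +\widetilde u_{f,g}(s,y) \]
    satisfies, for every $\epsilon>0$ and all $s\geq 0$,
    \begin{equation}
      \label{eq:energy}
      \|(\widetilde u_{f,g}(s,\cdot),
      \partial_s\widetilde u_{f,g}(s,\cdot))\|_{\mc H}
      \leq C_\epsilon e^{\epsilon s}\|(f,g)\|_{\mc H}.
    \end{equation}
  \item If $\Sigma_V\cap i\R=\emptyset$, then
    \[ \|\widetilde u_{f,g}\|_{L^p(0,\infty)L^q(-1,1)}
      \leq C_{p,q}\|(f,g)\|_{\mc H} \]
    for all $p\in[2,\infty]$ and $q\in[1,\infty)$, and
    \eqref{eq:energy} also holds for $\epsilon=0$.
  \end{enumerate}
  The constants $C_\epsilon$ and $C_{p,q}$ do not depend on $f$, $g$,
  and $s$.
\end{theorem}

\begin{remark}
  Theorem \ref{thm:main} contains \cite[Theorem 1.3]{DonGlo20}. The
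  finiteness of all of $\Sigma_V$, the smoothness up to $y=\pm1$, and
  the case $\epsilon=0$ are small additions that come at no extra
  cost. The last one is stated without proof in
  \cite[Remark 1.4]{DonGlo20}.
\end{remark}

We abbreviate $L^q:=L^q(-1,1)$, $L^pL^q:=L^p((0,\infty),L^q)$, and
$H^k:=H^k(-1,1)$ with the norm
$\|h\|_{H^k}^2=\sum_{j\leq k}\|h^{(j)}\|_{L^2}^2$. A function of $y$
is called \emph{smooth} if it belongs to
$C^\infty([-1,1])=\bigcap_k H^k$. Operator norms without a subscript
refer to $L^2$. Implicit constants may depend on $V$, $p$, and $q$.

\section{The initial value problem as a transport equation}

\noindent The wave operator is a product of two transport operators.
Indeed, expanding the product shows that Eq.~\eqref{eq:wave} is
equivalent to the system
\begin{equation}
  \label{eq:system}
  [\partial_s+(1+y)\partial_y]u=h,\qquad
  [\partial_s-(1-y)\partial_y+1]h=-Vu.
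\end{equation}

\subsection{Reduction for odd data}
An odd $u$ can be recovered from $h$ by an integration.

\begin{definition}
  For $h\in L^2$ we set
  \[ Jh(y):=\frac12\int_{-y}^y h(x)dx,\qquad Bh:=-VJh,\qquad
    \|h\|_E^2:=\int_{-1}^1(1-y)|h(y)|^2dy. \]
  For smooth $h$ we set $A_0h(y):=\partial_y[(1-y)h(y)]$ and
  $Ah:=A_0h+Bh$.
\end{definition}

The functions $Jh$ and $Bh$ are odd, and $J$ annihilates odd
functions. Since $(Jh)'$ is the even part of $h$, both $J$ and $B$ are
bounded from $H^k$ to $H^{k+1}$ for every $k\in\N_0$.

\begin{lemma}
  \label{lem:iso}
  Let $f,g$ be smooth and odd, and let $h=(1+y)f'+g$. Then $Jh=f$ and
  $\|h\|_E=\|(f,g)\|_{\mc H}$.
\end{lemma}

\begin{proof}
  Since $yf'+g$ is odd, we have $Jh=Jf'=f$. Furthermore,
  \[ (1-y)|h|^2=(1+y)(1-y^2)|f'|^2+2(1-y^2)\Re(f'\overline g)
    +(1-y)|g|^2, \]
  and the even part of this function is $(1-y^2)|f'|^2+|g|^2$.
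\end{proof}

\begin{lemma}[Reduction]
  \label{lem:red}
  Let $h\in C^\infty([0,\infty)\times[-1,1])$ satisfy
  $\partial_sh=Ah$ and set $u(s,\cdot):=Jh(s,\cdot)$. Then $u$ solves
  Eq.~\eqref{eq:wave} and
  \[ \|(u(s,\cdot),\partial_su(s,\cdot))\|_{\mc H}=\|h(s,\cdot)\|_E. \]
  If $h(0,\cdot)=(1+y)f'+g$ with $f,g$ smooth and odd, then $u$
  satisfies Eq.~\eqref{eq:data}.
\end{lemma}

\begin{proof}
  Since $JB=0$, we have $\partial_su=JA_0h$, and thus
  \begin{align*}
    \partial_su(s,y)&=\tfrac12[(1-y)h(s,y)-(1+y)h(s,-y)], \\
    \partial_yu(s,y)&=\tfrac12[h(s,y)+h(s,-y)].
  \end{align*}
  This gives the first equation in \eqref{eq:system}, and the second
  one is $\partial_sh=Ah$. The first equation and Lemma \ref{lem:iso}
  yield the identity for the energy, as well as $u(0,\cdot)=f$ and
  $\partial_su(0,\cdot)=h(0,\cdot)-(1+y)f'=g$.
\end{proof}

\subsection{Uniqueness}
Here we need neither parity nor finite energy.

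\begin{lemma}
  \label{lem:unique}
  If $u\in C^\infty([0,\infty)\times(-1,1))$ solves
  Eq.~\eqref{eq:wave} with zero data, then $u=0$.
\end{lemma}

\begin{proof}
  Define $h$ by \eqref{eq:system}. Integration along the
  characteristics $y_\pm(t):=e^{t-s}y\pm(1-e^{t-s})$ gives
  \[ u(s,y)=\int_0^s h(t,y_-(t))dt,\qquad
    h(s,y)=-\int_0^s e^{t-s}(Vu)(t,y_+(t))dt. \]
  Fix $\eta\in(0,1)$ and let $I_s:=\{y:|y|\leq 1-\eta e^s\}$ for
  $0\leq s\leq-\log\eta$. If $y\in I_s$, then $y_\pm(t)\in I_t$ for
  all $t\in[0,s]$. Hence the continuous function
  $m(s):=\max_{I_s}|u(s,\cdot)|+\max_{I_s}|h(s,\cdot)|$ satisfies
  $m(s)\lesssim\int_0^s m(t)dt$, and $m=0$ by Gronwall's inequality.
  Now let $\eta\to0$.
\end{proof}

\section{The free evolution}

\noindent For $V=0$, the transport equation is solved by
\[ S_0(s)h(y):=e^{-s}h\big(1-e^{-s}(1-y)\big). \]
The substitution $z=1-e^{-s}(1-y)$, at fixed $s$ or at fixed $y$,
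gives
\begin{gather}
  \label{eq:norms}
  \|S_0(s)h\|_{L^2}\leq e^{-s/2}\|h\|_{L^2},\qquad
  \|S_0(s)h\|_E\leq\|h\|_E, \\
  \label{eq:time}
  \int_0^\infty|S_0(s)h(y)|^2ds
  =\frac{1}{(1-y)^2}\int_y^1(1-z)|h(z)|^2dz
  \leq\frac{\|h\|_E^2}{(1-y)^2}.
\end{gather}

\begin{lemma}
  \label{lem:S0}
  For each $k\in\N_0$, $S_0$ is a strongly continuous semigroup on
  $H^k$ with $\|S_0(s)\|_{H^k\to H^k}\leq e^{-s/2}$. Smooth functions
  belong to the domain of its generator, which acts on them as $A_0$.
\end{lemma}

\begin{proof}
  The semigroup law is immediate, and the bound follows from
  \eqref{eq:norms} and $\partial_y^jS_0(s)h=e^{-js}S_0(s)h^{(j)}$. For
  smooth $h$, the function $S_0(s)h(y)$ is smooth on
  $[0,\infty)\times[-1,1]$ and its $s$-derivative at $s=0$ is $A_0h$.
  Strong continuity follows by density.
\end{proof}

\begin{proposition}[Free Strichartz estimates]
  \label{prop:free}
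  Let $p\in[2,\infty]$ and $q\in[1,\infty)$. Then
  \[ \|JS_0(\cdot)h\|_{L^pL^q}\lesssim\|h\|_E \]
  for all smooth $h$.
\end{proposition}

\begin{proof}
  We have $|Jh(y)|\leq\frac12\int_{-1}^1 1_{\{|x|\leq|y|\}}|h(x)|dx$,
  and the set $\{y\in(-1,1):|x|\leq|y|\}$ has measure at most
  $2(1-x)$. Minkowski's inequality, with $S_0(s)h$ in place of $h$,
  therefore yields
  \[ \|JS_0(s)h\|_{L^q}\leq\int_{-1}^1(1-x)^{\frac1q}|S_0(s)h(x)|dx. \]
  By Cauchy-Schwarz and \eqref{eq:norms}, the right-hand side is at
  most $\|h\|_E(\int_{-1}^1(1-x)^{2/q-1}dx)^{1/2}$. By Minkowski's
  inequality and \eqref{eq:time}, its norm in $L^2_s(0,\infty)$ is at
  most $\|h\|_E\int_{-1}^1(1-x)^{1/q-1}dx$. Both integrals are finite
  because $q<\infty$. This settles $p=\infty$ and $p=2$, and
  H\"older's inequality gives the remaining cases.
\end{proof}

\section{The evolution with a potential}

\subsection{Semigroup formulation}
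We use the bounded perturbation theorem
\cite[Theorems III.1.3 and III.1.10]{EngNag00}: if $L$ generates a
strongly continuous semigroup $S_0$ on a Banach space and $B$ is
bounded, then $L+B$, with the domain of $L$, generates a strongly
continuous semigroup $S$. It is given by the series
$S(s)=\sum_{n\geq0}S_n(s)$, where
$S_{n+1}(s)h=\int_0^sS_0(s-t)BS_n(t)h\,dt$.

We apply this on each $H^k$. The series does not depend on $k$, so we
obtain one semigroup $S$ on $L^2$ that restricts to a strongly
continuous semigroup on every $H^k$.

\begin{lemma}
  \label{lem:S}
  If $h$ is smooth, then $(s,y)\mapsto S(s)h(y)$ is smooth on
  $[0,\infty)\times[-1,1]$ and $\partial_sS(s)h=AS(s)h=S(s)Ah$.
  Furthermore, for all $h\in L^2$,
  \begin{equation}
    \label{eq:Duhamel}
    S(s)h=S_0(s)h+\int_0^sS(s-t)BS_0(t)h\,dt.
  \end{equation}
\end{lemma}

\begin{proof}
  Both $S(s)$ and $A$ preserve smoothness, and on smooth functions the
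  generator of $S$ in $H^k$ acts as $A$. Hence
  $\partial_s^nS(s)h=A^nS(s)h=S(s)A^nh$ in $H^k$ for all $n$ and $k$,
  and the first claim follows by Sobolev embedding. For smooth $h$ we
  obtain Eq.~\eqref{eq:Duhamel} by integrating
  $\partial_t[S(s-t)S_0(t)h]=-S(s-t)BS_0(t)h$. It extends to $L^2$ by
  density.
\end{proof}

\subsection{Spectral properties}
We recall the analytic Fredholm theorem
\cite[Theorem VI.14]{ReeSim80}: let $T$ be a holomorphic function on a
connected open set $\Omega\subset\C$ whose values are compact
operators on a Hilbert space. If $I-T(z)$ is invertible for one
$z\in\Omega$, then it is invertible outside a set that has no
accumulation point in $\Omega$.

\begin{proposition}
  \label{prop:spec}
  There exist a $\delta>0$ and a bounded projection $P$ on $L^2$ of
  finite rank, commuting with all $S(s)$, such that the following
  holds.
  \begin{enumerate}
  \item We have $\|S(s)(I-P)\|\lesssim e^{-\delta s}$ for all
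    $s\geq0$.
  \item The space $\rg P$ consists of smooth functions and is
    invariant under $A$. On this space, $S(s)=e^{sM}$ with
    $M:=A|_{\rg P}$.
  \item The set of eigenvalues of $M$ equals $\Sigma_V$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Since $B$ gains one derivative, Eq.~\eqref{eq:Duhamel} shows that
  $K:=S(1)-S_0(1)$ is bounded from $H^k$ to $H^{k+1}$ for every $k$.
  In particular, $K$ is compact on $L^2$. By Lemma \ref{lem:S0},
  \[ R(z):=(z-S_0(1))^{-1}=\sum_{n=0}^\infty z^{-n-1}S_0(n) \]
  is bounded on every $H^k$ and holomorphic on
  $\Omega:=\{z\in\C:|z|>e^{-1/2}\}$. We have
  \[ z-S(1)=(z-S_0(1))(I-R(z)K), \]
  and the last factor is invertible for large $|z|$. By the analytic
  Fredholm theorem, the spectrum of $S(1)$ on $L^2$ does not
  accumulate in $\Omega$. Thus, its part in $\{|z|\geq1\}$ consists of
  finitely many isolated points. Let
  \[ P:=\frac{1}{2\pi i}\oint(z-S(1))^{-1}dz
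    =\frac{1}{2\pi i}\oint(z-S(1))^{-1}KR(z)dz \]
  be the corresponding Riesz projection, where we integrate over small
  circles around these points. The second expression follows from the
  resolvent identity and $\oint R(z)dz=0$. It shows that $P$ is
  compact and hence of finite rank. Since $S(s)$ commutes with $S(1)$,
  it commutes with $P$.

  (1) On $\ker P$, the spectrum of $S(1)$ is a compact subset of the
  open unit disk. The spectral radius formula gives the bound for
  $s\in\N_0$. It extends to all $s\geq0$ because $S$ is bounded on
  $[0,1]$.

  (2) The space $\rg P$ is spanned by Jordan chains of $S(1)$ with
  eigenvalues $|z|\geq1$. If $\phi\in L^2$ and $\chi:=(z-S(1))\phi$ is
  smooth, then $\phi=R(z)(K\phi+\chi)$. Thus, $\phi\in H^k$ implies
  $\phi\in H^{k+1}$, and $\phi$ is smooth. By induction along each
  chain, all elements of $\rg P$ are smooth. The remaining claims
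  follow from Lemma \ref{lem:S}, since $\rg P$ is finite-dimensional
  and invariant under $S(s)$.

  (3) Let $M\phi=\lambda\phi$ with $\phi\neq0$. Then $e^\lambda$ is an
  eigenvalue of $S(1)$ on $\rg P$, so $\Re\lambda\geq0$. By Lemma
  \ref{lem:red}, $e^{\lambda s}J\phi$ solves Eq.~\eqref{eq:wave} and
  has nonzero energy. Since $J\phi$ is smooth and odd,
  $\lambda\in\Sigma_V$.

  Conversely, let $\lambda\in\Sigma_V$, let $f\neq0$ be a smooth odd
  solution of Eq.~\eqref{eq:ODE}, and set $\phi:=(1+y)f'+\lambda f$.
  Then $J\phi=f$ by Lemma \ref{lem:iso}, so $\phi\neq0$. The system
  \eqref{eq:system} for $u=e^{\lambda s}f$ gives $A\phi=\lambda\phi$,
  and thus $S(s)\phi=e^{\lambda s}\phi$. By (1),
  $e^{\lambda s}(I-P)\phi\to0$ as $s\to\infty$. Since
  $\Re\lambda\geq0$, this forces $\phi\in\rg P$.
\end{proof}

\section{Strichartz estimates}

\noindent It remains to pass from $L^2$ to the energy norm. To this
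end, we propagate the growing modes backward in time and everything
else forward, as is customary for exponential dichotomies
\cite{Cop78}.

\begin{definition}
  Let $P_+$ be $P$ followed by the spectral projection of $M$
  associated to $\Sigma_V^+$. We set
  \[ G(s):=
    \begin{cases}
      S(s)(I-P_+) & s\geq0 \\
      -e^{sM}P_+ & s<0.
    \end{cases} \]
\end{definition}

For $s\geq0$ we have $G(s)=S(s)(I-P)+e^{sM}(P-P_+)$, and $\rg(P-P_+)$
is the sum of the generalized eigenspaces of $M$ for
$\Sigma_V\cap i\R$. Hence, after decreasing $\delta$, Proposition
\ref{prop:spec} and the Jordan normal form of $M$ give an $N\in\N_0$
such that
\begin{equation}
  \label{eq:G}
  \|G(s)\|\lesssim
  \begin{cases}
    e^{-\delta|s|} & \mbox{if }s<0\mbox{ or }
    \Sigma_V\cap i\R=\emptyset \\
    (1+s)^N & \mbox{otherwise.}
  \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
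  Part (1) follows from Proposition \ref{prop:spec}, because $M$ acts
  on a finite-dimensional space. For part (2) we set
  $h_0:=(1+y)f'+g$. By Lemmas \ref{lem:S} and \ref{lem:red},
  $u_{f,g}(s,\cdot):=JS(s)h_0$ is a solution that is smooth on
  $[0,\infty)\times[-1,1]$. It is unique by Lemma \ref{lem:unique}.

  For parts (3) and (4), let $F(t):=BS_0(t)h_0=-VJS_0(t)h_0$.
  Proposition \ref{prop:free} with $q=2$ and Lemma \ref{lem:iso} yield
  \begin{equation}
    \label{eq:F}
    \|F\|_{L^pL^2}\lesssim\|h_0\|_E=\|(f,g)\|_{\mc H}
  \end{equation}
  for all $p\in[2,\infty]$. By \eqref{eq:G} and \eqref{eq:F}, the
  integral
  \[ \psi:=\int_0^\infty e^{-tM}P_+F(t)dt\in\rg P_+ \]
  converges absolutely, and it depends linearly on $(f,g)$. Let
  $\psi_\lambda$ be the component of $\psi$ in the generalized
  eigenspace of $M$ for $\lambda\in\Sigma_V^+$, and let $n(\lambda)+1$
  be the dimension of that space. Then
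  \[ JS(s)\psi=\sum_{\lambda\in\Sigma_V^+}e^{\lambda s}
    \sum_{k=0}^{n(\lambda)}s^k\phi_{f,g}^{\lambda,k},\qquad
    \phi_{f,g}^{\lambda,k}:=\frac{1}{k!}J(M-\lambda)^k\psi_\lambda. \]
  The functions $\phi_{f,g}^{\lambda,k}$ are linear in $(f,g)$ and lie
  in $J(\rg P)$, a finite-dimensional space of smooth odd functions.
  The remainder is $\widetilde u_{f,g}(s,\cdot)=JS(s)(h_0-\psi)$.
  Subtracting $S(s)\psi=\int_0^\infty e^{(s-t)M}P_+F(t)dt$ from
  Eq.~\eqref{eq:Duhamel}, we obtain the key identity
  \begin{equation}
    \label{eq:key}
    S(s)(h_0-\psi)=S_0(s)h_0+w(s),\qquad
    w(s):=\int_0^\infty G(s-t)F(t)dt.
  \end{equation}

  Since $h_0-\psi$ is smooth, Lemma \ref{lem:red} applies to
  $S(s)(h_0-\psi)$. Together with \eqref{eq:key} and \eqref{eq:norms},
  it gives
  \begin{equation}
    \label{eq:enw}
    \|(\widetilde u_{f,g}(s,\cdot),
    \partial_s\widetilde u_{f,g}(s,\cdot))\|_{\mc H}
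    \leq\|h_0\|_E+\sqrt2\,\|w(s)\|_{L^2}.
  \end{equation}
  By \eqref{eq:G} and \eqref{eq:F} with $p=\infty$, we have
  $\|w(s)\|_{L^2}\lesssim(1+s)^{N+1}\|(f,g)\|_{\mc H}$. This proves
  \eqref{eq:energy} and hence part (3).

  Finally, suppose that $\Sigma_V\cap i\R=\emptyset$. Then
  \eqref{eq:G} yields
  \[ \|w(s)\|_{L^2}\lesssim
    \int_0^\infty e^{-\delta|s-t|}\|F(t)\|_{L^2}dt \]
  for all $s\geq0$. Young's inequality and \eqref{eq:F} give
  $\|w\|_{L^pL^2}\lesssim\|(f,g)\|_{\mc H}$ for all $p\in[2,\infty]$.
  In view of \eqref{eq:enw}, the case $p=\infty$ proves
  \eqref{eq:energy} with $\epsilon=0$. Since $J$ is bounded from $L^2$
  to $L^\infty$, Eq.~\eqref{eq:key} and Proposition \ref{prop:free}
  imply
  \[ \|\widetilde u_{f,g}\|_{L^pL^q}
    \lesssim\|JS_0(\cdot)h_0\|_{L^pL^q}+\|w\|_{L^pL^2}
    \lesssim\|(f,g)\|_{\mc H} \]
  for all $p\in[2,\infty]$ and $q\in[1,\infty)$. This is part (4).
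\end{proof}

\begin{thebibliography}{99}

\bibitem{BieDonSch21}
P.~Biernat, R.~Donninger, and B.~Sch\"orkhuber.
Hyperboloidal similarity coordinates and a globally stable blowup
profile for supercritical wave maps.
\emph{Int. Math. Res. Not. IMRN}, 2021. arXiv:1707.09812.

\bibitem{BizMac17}
P.~Bizo\'n and P.~Mach.
Global dynamics of a Yang-Mills field on an asymptotically hyperbolic
space. \emph{Trans. Amer. Math. Soc.} 369, 2017. arXiv:1410.4317.

\bibitem{Cop78}
W.~A.~Coppel. \emph{Dichotomies in Stability Theory}.
Lecture Notes in Mathematics 629. Springer, 1978.

\bibitem{Don17}
R.~Donninger.
Strichartz estimates in similarity coordinates and stable blowup for
the critical wave equation. \emph{Duke Math. J.} 166, 2017.
arXiv:1509.02041.

\bibitem{DonGlo20}
R.~Donninger and I.~Glogi\'c.
Strichartz estimates for the one-dimensional wave equation.
\emph{Trans. Amer. Math. Soc.} 373, 2020. arXiv:1908.02157.

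\bibitem{DonOst21}
R.~Donninger and M.~Ostermann.
A globally stable self-similar blowup profile in energy supercritical
Yang-Mills theory. arXiv:2108.13668.

\bibitem{DonRao20}
R.~Donninger and Z.~Rao.
Blowup stability at optimal regularity for the critical wave equation.
\emph{Adv. Math.} 370, 2020. arXiv:1811.08130.

\bibitem{DonSch17}
R.~Donninger and B.~Sch\"orkhuber.
Stable blowup for wave equations in odd space dimensions.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34, 2017.
arXiv:1504.00808.

\bibitem{EngNag00}
K.-J.~Engel and R.~Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}.
Graduate Texts in Mathematics 194. Springer, 2000.

\bibitem{GuaMisMou17}
M.~P.~Gualdani, S.~Mischler, and C.~Mouhot.
Factorization of non-symmetric operators and exponential $H$-theorem.
\emph{M\'em. Soc. Math. Fr.} 153, 2017. arXiv:1006.5523.

\bibitem{Li23}
Z.~Li. On stability of self-similar blowup for mass supercritical NLS.
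arXiv:2304.02078.

\bibitem{ReeSim80}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}.
Revised edition. Academic Press, 1980.

\bibitem{RodSch04}
I.~Rodnianski and W.~Schlag.
Time decay for solutions of Schr\"odinger equations with rough and
time-dependent potentials. \emph{Invent. Math.} 155, 2004.

\bibitem{Wal22}
D.~Wallauch.
Strichartz estimates and blowup stability for energy critical
nonlinear wave equations. arXiv:2204.03388.

\bibitem{War15}
C.~M.~Warnick.
On quasinormal modes of asymptotically anti-de Sitter black holes.
\emph{Comm. Math. Phys.} 333, 2015.

\end{thebibliography}

\end{document}
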